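\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}

\title{Absolute continuity of the marginals of \\ self-similar processes with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand\R{{\bf R}}
\newcommand\Z{{\bf Z}}
\newcommand\E{{\sf E}}
\renewcommand\P{{\sf P}}
\newcommand\Leb{{\rm Leb}}
\newcommand\slo{{\rm sl}}
\newcommand\ep{\varepsilon}
\newcommand\efd{\stackrel{fdd}{=}}
\newcommand\fin{\hfill\rule{1ex}{1ex}\medskip}
\newcommand\pf[1]{\medskip\noindent{\bf #1}\par\nopagebreak\noindent\ignorespaces}

\begin{document}
\maketitle

\begin{abstract}
\noindent Self-similar processes with stationary increments arise as scaling limits of sums of stationary sequences and as tangent processes. O'Brien and Vervaat asked in 1983 whether the marginal laws of such a process are always absolutely continuous outside $0$ when the index $H$ differs from $1$. We prove that they are, with no assumption on moments, dependence or path regularity. When $H=1$, we show that linear paths are the only possible source of a singular part. We also prove that, when $H<1$, the natural measure on the graph of a non-zero path has a local dimension larger than $1$ almost everywhere.
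\end{abstract}

\section{Introduction}

A real process $X=\{X(t):t\in\R\}$ is {\it self-similar with stationary increments} of index $H>0$, or $H$-sssi, if for all $u\in\R$ and $r>0$
\begin{equation}\label{sssi}
\left\{\frac{X(u+rt)-X(u)}{r^H}:t\in\R\right\}\efd\{X(t):t\in\R\},
\end{equation}
where $\efd$ stands for equality of finite dimensional distributions. These processes describe the limits of normalised partial sums of stationary sequences \cite{Lam}. They also describe, at almost every time where it exists, the local form of a localisable process \cite{Fal}. Fractional Brownian motion and the strictly stable L\'evy motions are the classical examples, but the class is much larger \cite{EM,Ver}. For instance, the paths may be unbounded on every interval \cite{Mae83}.

Little is known about the laws that $X(1)$ can have. O'Brien and Vervaat \cite{OV} proved that it has no atom, trivial cases excepted. They also bounded the concentration function of $\log X(1)^+$ when $H\neq1$, and obtained results on tails and supports. Maejima \cite{Mae86} related $H$ to the existence of moments. The following question was raised in \cite{OV} and is recalled as open in \cite{EM}:
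\begin{center}
{\it if $H\neq1$, is the law of $X(1)$ absolutely continuous outside $0$?}
\end{center}
The case $H=1$ is set apart because $X(t)=t\xi$ is $1$-sssi for every random variable $\xi$. Densities are known for families with additional structure, such as stable processes or multiple Wiener integrals \cite{Shi}. To our knowledge, the general question has remained open.

\bigskip

This paper makes two contributions.
\begin{enumerate}
\item We answer the question in the affirmative. We prove a stronger statement on paths: when $H\ne1$, unless $X$ vanishes, $t\mapsto X(t)/t^H$ almost surely has an occupation density.
\item We settle the remaining case $H=1$: on the event that the path is not linear, the law of $X(1)$ is again absolutely continuous.
\end{enumerate}

Our argument bears some resemblance to the method used by Le Gu\'evel and L\'evy V\'ehel \cite{LGLV} to study the normalised increments of multistable processes. They freeze a slowly varying parameter on a short window, at a cost of lower order, and they control concentration by an integral of the characteristic function. In their setting a Poisson series gives this function explicitly. No such formula is available here, and we apply two analogous steps to each path, with time playing the role of the random variable. The parameter that we freeze is the slope of the level curves of $(t,x)\mapsto x/t^H$. After freezing, a small piece of the graph is simply projected along a line. The integral of the characteristic function of this projection can be bounded on average over the slope.

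Several ideas are borrowed. Linearising a smooth map on small squares, and selecting good directions by means of radial projections, is a method from the theory of projections and distance sets \cite{HS,Or17,Or19,KS}. The closest result of that theory is Liu's theorem \cite{Liu} that regular planar sets of dimension larger than $1$ have pinned distance sets of positive measure. Our computation of the local dimension follows the telescoping argument of \cite{LY,FH}. The control of a stationary sequence by its increments in Lemma \ref{holder} is in the spirit of \cite{Tan}. The link between approximate derivatives and occupation densities is classical \cite{GH}. Finally, the scale by scale bound on additive energy in Lemma \ref{energy} is modelled on \cite{DZ}.

\smallskip

Section \ref{SS} fixes the setting. Section \ref{MR} states the theorems and gives two examples. Section \ref{IR} contains four deterministic propositions on images of measures. Section \ref{proo} proves all the statements except the case $H=1$ of the main theorem, which occupies section \ref{critical}. The results that we quote, labelled (Q1), \ldots, (Q5), are stated in section \ref{Quoted}. The only one that is not classical is a theorem of Orponen, Shmerkin and Wang \cite{OSW}, and it is needed only when $H=1$.

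\section{Self-similar processes with stationary increments}\label{SS}

\subsection{The path as a random element}

From now on $X$ satisfies (\ref{sssi}). Processes indexed by $[0,\infty)$ are covered, since the laws of $\{X(u+t)-X(u):t\ge-u\}$ are consistent as $u\to\infty$ and define an extension to $\R$. By (\ref{sssi}), $X(0)=0$ and $X$ is continuous in probability. We choose a jointly measurable version, and write
$$X_u(t)=X(u+t)-X(u).$$

Let $L^0$ be the Polish space of classes of measurable functions on $\R$, with local convergence in measure. Its Borel $\sigma$-field is generated by the maps $f\mapsto\int_Ig(f(t))dt$, where $I$ is a bounded interval and $g$ is bounded and continuous. Computing mixed moments by Fubini's theorem, one sees that the law of $(X(1),X)$ in $\R\times L^0$ depends only on the finite dimensional distributions. It is therefore unchanged if $X$ is replaced by $r^{-H}X_u(r\,\cdot)$. In particular, the map
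$$Tf(t)=2^Hf(t/2)$$
preserves the law of $X$. Moreover, for every Borel set ${\cal G}\subset L^0$ and every bounded interval $I$,
\begin{equation}\label{transfer}
\E\left[\Leb\{u\in I:X_u\in{\cal G}\}\right]=\Leb(I)\,\P(X\in{\cal G}).
\end{equation}
Thus $X\in{\cal G}$ almost surely if and only if, almost surely, $X_u\in{\cal G}$ for almost every $u\in I$.

\subsection{Linear paths}\label{lin}

Let $\Lambda$ be the event that $X$ coincides almost everywhere with an affine function $A+Bt$. This event is unchanged if $X$ is replaced by $r^{-H}X_u(r\,\cdot)$. By Fubini's theorem and continuity in probability, for each $t$ one has $X(t)=A+Bt$ almost surely on $\Lambda$. Hence $A=0$ and $B=X(1)$. The variables $B{\bf 1}_\Lambda$ and $r^{1-H}B{\bf 1}_\Lambda$ have the same law for all $r>0$. So, when $H\neq1$, the process vanishes on $\Lambda$.

\subsection{The graph measure}

Points of the plane are written $z=(t,x)$. Balls $B(z,r)$ are closed and refer to the maximum norm. The image of a measure $\sigma$ by a map $\Phi$ is $\Phi_*\sigma$, its restriction to a set $Q$ is $\sigma_Q$, and its characteristic function is $\hat\sigma$. The letter $C$ denotes constants that may change from line to line.

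The {\it graph measure} $\nu$ is the image of Lebesgue measure by $t\mapsto(t,X(t))$. We set
$$m(r,\ep)=\Leb\{t\in[-r,r]:|X(t)|\le\ep\},$$
and we write $m_u(r,\ep)$ for the same quantity computed from $X_u$. Thus $m_u(r,r)$ is the $\nu$-measure of the ball of radius $r$ centred at $(u,X(u))$. Replacing $X$ by $T^kX$ turns $m(r,\ep)$ into $2^km(2^{-k}r,2^{-kH}\ep)$.

\section{Main results}\label{MR}

\subsection{Marginal laws}

\begin{theo}\label{main}
Let $X$ be $H$-sssi with $H>0$. For every Borel set $S\subset\R$ of Lebesgue measure zero,
$$\P\left(\{X(1)\in S\}\cap\Lambda^c\right)=0.$$
In particular, if $H\neq1$, the law of $X(1)$ is the sum of an atom of mass $\P(\Lambda)$ at $0$ and of an absolutely continuous measure.
\end{theo}

The proof is in section \ref{proo} for $H\neq1$ and in section \ref{critical} for $H=1$.

\medskip

\noindent{\bf Remark:} By restriction to lines through the origin, the theorem applies to self-similar random fields with stationary increments. It also applies to each linear functional of a vector valued $H$-sssi process. It gives no bound on the density.

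\subsection{Occupation densities and local dimensions}

\begin{theo}\label{occ}
Assume $H\ne1$. Almost surely on $\Lambda^c$, the following holds for all Borel sets $S$ of Lebesgue measure zero simultaneously:
$$\Leb\{t>0:X(t)/t^H\in S\}=0.$$
\end{theo}

Equivalently, the stationary process $e^{-Hv}X(e^v)$ has local times on $\Lambda^c$. For $H<1$ this rests on the next result.

\begin{theo}\label{dim}
Let $H>0$. There is a random variable $s=s(X)\ge0$, almost surely positive on $\Lambda^c$, such that almost surely, for all $\kappa\in[0,1/H]$,
$$\lim_{\ep\to0}\frac{\log m(\ep^\kappa,\ep)}{\log\ep}=\kappa+s\,(1-\kappa H).$$
In particular, if $H<1$, then almost surely on $\Lambda^c$, for almost every $u$,
\begin{equation}\label{locdim}
\lim_{r\to0}\frac{\log\nu\big(B((u,X(u)),r)\big)}{\log r}=1+(1-H)\,s(X_u)>1.
\end{equation}
\end{theo}

Both theorems are proved in section \ref{proo}.

\subsection{Example: limits of sums of stationary sequences}

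\begin{cor}
Let $(\xi_j)_{j\ge1}$ be a strictly stationary real sequence, and let $b$ be regularly varying at infinity with index $H>0$, $H\ne1$. Suppose that $b(\lambda)^{-1}\sum_{j\le\lambda t}\xi_j$, $t\ge0$, converges in finite dimensional distributions to a process $X$ as $\lambda\to\infty$. Then the law of $X(1)$ is absolutely continuous on $\R\setminus\{0\}$.
\end{cor}

\pf{Proof}
As in \cite{Lam}, $X$ is self-similar because $b(r\lambda)/b(\lambda)\to r^H$. It has stationary increments because $(\xi_j)$ is stationary and a single term $\xi_j/b(\lambda)$ tends to $0$ in probability. Theorem \ref{main} applies. \fin

\subsection{Example: Weierstrass-type processes}

Fix an integer $b\geq2$ and a $1$-periodic function $g$. Let $(\theta_n)_{n\in\Z}$ have the Haar distribution on the compact group of sequences in $\R/\Z$ such that $\theta_{n+1}=b\theta_n$. Let $U$ be independent of it and uniform on $[0,1]$. Set
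$$X(t)=\sum_{n\in\Z}b^{-(n+U)H}\left(g(\theta_n+b^{n+U}t)-g(\theta_n)\right).$$
The series converges if $g$ is Lipschitz and $H<1$. If $g$ is a step function it converges almost surely for every $H>0$, since the term of index $n<0$ is non-zero with probability $O(b^n)$. A time shift translates $(\theta_n)$ in the group, and a dilation shifts $U$ modulo $1$ and the index $n$. So $X$ is $H$-sssi. The terms are strongly dependent, and may take finitely many values once $U$ is given. Still, for $H\neq1$, the law of $X(1)$ has a density outside $0$.

\section{Intermediate results}\label{IR}

Nothing is random in this section. Let
$$r_n=4^{-n},\qquad\delta_n=8^{-n}=r_n^{3/2},$$
and let ${\cal D}_n$ be the standard grid of half-open cubes of side $r_n$ in $\R^p$. We write $Q_n(z)$ for the cube of ${\cal D}_n$ that contains $z$. Fix a smooth probability density $\phi$ supported in $[-1,1]$, and put
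$$\phi_n(x)=\delta_n^{-1}\phi(x/\delta_n),\qquad\psi_n=\phi_{n+1}-\phi_n.$$
For a finite measure $\mu$ on $\R$, define
$$J_n(\mu)=\int_\R W(\delta_nv)\,|\hat\mu(v)|^2dv,\qquad W(v)=\frac{|v|}{(1+v^2)^2}.$$

We start with a local criterion for absolute continuity.

\begin{prop}\label{crit}
Let $\sigma$ be a finite measure on $\R^p$ and $\Phi$ a real Borel function. For $z\in Q\in{\cal D}_n$ with $\sigma(Q)>0$, set
$$G_n(z)=\frac{\|\psi_n*\Phi_*\sigma_Q\|_1}{\sigma(Q)}\le2.$$
If $\sum_nG_n(z)<\infty$ for $\sigma$-almost every $z$, then $\Phi_*\sigma$ is absolutely continuous.
\end{prop}

\pf{Proof}
Fix $M>0$ and let $E_n=\{G_1+\dots+G_n\le M\}$. These sets decrease, and $E_n$ is a union of cubes of ${\cal D}_n$. The functions $p_n=\phi_{n+1}*\Phi_*\sigma_{E_n}$ satisfy
$$p_n-p_{n-1}=\psi_n*\Phi_*\sigma_{E_n}-\phi_n*\Phi_*\sigma_{E_{n-1}\setminus E_n}.$$
Therefore
$$\sum_{n\ge2}\|p_n-p_{n-1}\|_1\le\int\sum_{n\ge2}G_n{\bf 1}_{E_n}\,d\sigma+\sigma(\R^p)\le(M+1)\sigma(\R^p).$$
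So $p_n$ converges in $L^1$. It also converges weakly to the image by $\Phi$ of the restriction of $\sigma$ to $\bigcap_nE_n$. This image is thus absolutely continuous, and we let $M\to\infty$. \fin

The next statement is the freezing step.

\begin{prop}\label{freeze}
Let $C_0\ge1$ and let $\tau$ be a finite measure carried by $Q\in{\cal D}_n$. Suppose that
$$|\Phi-b-\lambda\ell|\le C_0r_n^2\qquad\tau\mbox{-almost everywhere},$$
where $b\in\R$, $\lambda\in[1/C_0,C_0]$, and $\ell$ is a linear form of norm at most $C_0$. Then, with $C$ depending only on $C_0$ and $\phi$,
$$\|\psi_n*\Phi_*\tau\|_1\le C\,2^{-n}\tau(Q)+C\big(r_nJ_n(\ell_*\tau)\big)^{1/2}.$$
\end{prop}

\pf{Proof}
One has $\psi_n(x)=\delta_n^{-1}\psi_0(x/\delta_n)$, so that $\|\psi_n(\cdot-y)-\psi_n(\cdot-y')\|_1\le C|y-y'|/\delta_n$. Replacing $\Phi$ by $b+\lambda\ell$ thus costs at most $Cr_n^2\delta_n^{-1}\tau(Q)=C2^{-n}\tau(Q)$.

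The function $\psi_n*(b+\lambda\ell)_*\tau$ is supported in an interval of length $Cr_n$. By the Cauchy--Schwarz inequality and Plancherel's formula, the square of its $L^1$ norm is at most
$$Cr_n\int_\R|\hat\psi_0(\delta_nv/\lambda)|^2\,|\widehat{\ell_*\tau}(v)|^2dv.$$
Since $\hat\psi_0$ is a Schwartz function vanishing at $0$, one has $|\hat\psi_0(v/\lambda)|^2\le CW(v)$. \fin

In the plane, we write
$$\pi_c(t,x)=x-ct,\qquad\slo(t,x)=x/t\quad(t\neq0).$$

\begin{prop}\label{aver}
For every $R>0$ there is $C$ such that, for all $n$ and all finite measures $\tau$ on $\R^2$,
$$\int_{-R}^RJ_n(\pi_{c*}\tau)\,dc\le C\delta_n^{-1}\,(\tau\otimes\tau)\{(z,z'):|z-z'|\le\delta_n\}.$$
\end{prop}

\pf{Proof}
Write $\delta=\delta_n$. The characteristic function of $\pi_{c*}\tau$ is $v\mapsto\hat\tau(-cv,v)$. Put $\xi=(-cv,v)$, so that $d\xi=|v|\,dv\,dc$. The left hand side equals
\begin{eqnarray*}
\delta\int_{|\xi_1|\le R|\xi_2|}\frac{|\hat\tau(\xi)|^2\,d\xi}{(1+\delta^2\xi_2^2)^2}
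&\le&C\delta\int_{\R^2}\frac{|\hat\tau(\xi)|^2\,d\xi}{(1+\delta^2\xi_1^2)(1+\delta^2\xi_2^2)}\\
&=&C\pi^2\delta^{-1}\iint e^{-(|t-t'|+|x-x'|)/\delta}\,d\tau(z)\,d\tau(z').
\end{eqnarray*}
Split the last integral over pairs $(P,P')$ of grid squares of side $\delta$, and use $2\tau(P)\tau(P')\le\tau(P)^2+\tau(P')^2$. This bounds it by $C\sum_P\tau(P)^2$, which gives the result. \fin

The last proposition is a qualitative form of Orponen's theorem on radial projections \cite{Or19}. We include the short proof.

\begin{prop}\label{slopes}
Let $\sigma,\sigma'$ be finite compactly supported measures on $\R^2$. Suppose that, for some $a>1$, both give mass at most $Cr^a$ to every ball of radius $r$. Then the image $\Theta$ of $\sigma\otimes\sigma'$ by $(z,z')\mapsto(z,\slo(z-z'))$ is absolutely continuous with respect to $\sigma\otimes\Leb$.
\end{prop}

\pf{Proof}
Vertical lines have measure zero since $a>1$, so $\Theta$ is well defined. Let $p_c$ and $q_c$ be the densities of $\pi_{c*}\sigma$ and $\pi_{c*}\sigma'$ given by (Q4). Let $q_c^*$ be the Hardy--Littlewood maximal function of $q_c$. If $g\ge0$ is continuous with compact support and $t\neq t'$, then
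$$g(z,\slo(z-z'))=\lim_{\ep\to0}\frac{|t-t'|}{2\ep}\int g(z,c)\,{\bf 1}_{\{|\pi_cz-\pi_cz'|\le\ep\}}\,dc.$$
Since $|t-t'|$ is bounded, Fatou's lemma yields
$$\int g\,d\Theta\le C\iint g(z,c)\,q_c^*(\pi_cz)\,d\sigma(z)\,dc.$$
The weight on the right is locally integrable, because
$$\int_{-R}^R\int q^*_c(\pi_cz)\,d\sigma(z)\,dc=\int_{-R}^R\int_\R q_c^*(y)\,p_c(y)\,dy\,dc\le C\int_{-R}^R\|q_c\|_2\|p_c\|_2\,dc<\infty.$$
So $\Theta$ is dominated by a Radon measure which has a density with respect to $\sigma\otimes\Leb$. \fin

\section{Proofs and technical results}\label{proo}

The first lemma replaces the moment estimates that are usually needed to obtain H\"older regularity.

\begin{lem}\label{holder}
Let $0<\gamma<H$. Almost surely, $m(r,r^\gamma)/(2r)\to1$ as $r\to0$.
\end{lem}

\pf{Proof}
A measurable function is approximately continuous almost everywhere. By (\ref{transfer}), almost surely, $m(r,\ep)/(2r)\to1$ as $r\to0$ for every $\ep>0$. Fix $\eta\in(0,1)$ and set
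$$\rho(\ep)=\sup\left\{r\le\ep^{1/H}:m(r',\ep)\ge2(1-\eta)r'\mbox{ for all }r'\le r\right\}.$$
The function $\rho$ is almost surely positive, and it is non-decreasing. The variables $\zeta_n=-\log_2\rho(2^{-nH})-n$ are thus finite, and they satisfy
$$\zeta_n=\zeta_0\circ T^n,\qquad\zeta_{n+1}-\zeta_n\ge-1.$$
Apply the ergodic theorem to these increments, which are stationary and bounded below. It shows that $\zeta_n/n$ converges almost surely in $[-1,+\infty]$. Since the law of $\zeta_n$ does not depend on $n$, the limit is $0$.

By monotonicity, $\rho(\ep)=\ep^{1/H+o(1)}$. Hence $\rho(r^\gamma)>r$ for small $r$, and then $m(r,r^\gamma)\ge2(1-\eta)r$. Let $\eta\to0$ along a sequence. \fin

\begin{lem}\label{nonaff}
Almost surely on $\Lambda^c$,
$$F(a,b,c):=X(a)-X(b)-X(c)+X(b+c-a)\neq0$$
for almost every $(a,b,c)\in\R^3$, and $\nu$ gives zero mass to every line.
\end{lem}

\pf{Proof}
For $f\in L^0$, put $\Delta f(t,h,k)=f(t+h+k)-f(t+h)-f(t+k)+f(t)$. For $n\in\Z$, let $q_n(f)$ be the proportion of the cube $[-2^{-n},2^{-n}]^3$ on which $\Delta f\ne0$. Then $q_n=q_0\circ T^n$. By the Poincar\'e recurrence theorem, almost surely, if $q_n(X)\to0$ as $n\to+\infty$, then $q_n(X)=0$ for all $n\in\Z$.

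Now a function $f$ with $\Delta f=0$ almost everywhere is affine. Indeed, for almost every $h$, the function $f(\cdot+h)-f$ equals a constant $d(h)$ almost everywhere. This extends to all $h$ by continuity of translations in $L^0$. The function $d$ is continuous and additive, hence linear, and $f-d$ is almost everywhere constant. Together with (\ref{transfer}), this shows that almost surely on $\Lambda^c$,
\begin{equation}\label{rec}
\limsup_{n\to+\infty}q_n(X_u)>0\qquad\mbox{for almost every }u.
\end{equation}

Fix a path satisfying (\ref{rec}), and suppose that $\{F=0\}$ has positive measure. It then has a density point $p_0$ whose first coordinate $u$ satisfies the inequality in (\ref{rec}). With $v_1=(1,1,0)$, $v_2=(1,0,1)$ and $p=(a,b,c)$, one has
$$\Delta X(a,h,k)=F(p+hv_1+kv_2)-F(p+hv_1)-F(p+kv_2)+F(p).$$
Choose $p$ uniformly in $B(p_0,2^{-n})$, and $h,k$ uniformly in $[-2^{-n},2^{-n}]$, independently. Each of the four terms vanishes with probability tending to $1$. Thus $q_n(X_u)\to0$, a contradiction.

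Vertical lines are clearly $\nu$-null. Suppose that $X$ is affine on a bounded set $E$ of positive measure. Then $F=0$ whenever $a,b,c$ and $b+c-a$ lie in $E$. These triples have measure $\|{\bf 1}_E*{\bf 1}_E\|_2^2>0$, which has just been excluded. \fin

\pf{Proof of Theorem \ref{dim}}
For an interval $I$, let $\mu_I$ be the image by $X$ of Lebesgue measure on $I$. By Lemma \ref{holder}, $m$ is almost surely positive. Define
$$g_j=\log_2\frac{m(1,2^{-jH})}{m(1/2,2^{-jH})}\ge0,\qquad j\ge1.$$

\noindent{\it Step 1: $\sup_jg_j$ is integrable.} Let $I=[0,1/2]$ and $I'=[-1,2]$. For $u\in I$,
$$\frac{m_u(1,\ep)}{m_u(1/2,\ep)}\le\frac{\mu_{I'}(B(X(u),\ep))}{\mu_I(B(X(u),\ep))}.$$
By (Q1), the set of $u\in I$ such that $\sup_jg_j(X_u)>y$ has measure at most $C2^{-y}$, with $C$ absolute. Then (\ref{transfer}) gives $\P(\sup_jg_j>y)\le C2^{-y}$.

\medskip

\noindent{\it Step 2: $g_j$ converges almost surely.} Fix a path. Disintegrate Lebesgue measure on $I'$ as $\int\lambda_x\,\mu_{I'}(dx)$, where $\lambda_x$ is a probability measure carried by $\{X=x\}$. Apply (Q2) to the functions $x\mapsto\int h\,d\lambda_x$, for $h$ in a countable dense subset of $C(I')$. We find that, for $\mu_{I'}$-almost every $x$, the normalised Lebesgue measure on $I'\cap X^{-1}(B(x,\ep))$ converges weakly to $\lambda_x$ as $\ep\to0$.

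Almost every $u\in[0,1]$ belongs to the support of $\lambda_{X(u)}$, and this measure has at most countably many atoms. So, for almost every $(u,r)\in[0,1]^2$, the ratio $m_u(r,\ep)/m_u(r/2,\ep)$ has a finite limit as $\ep\to0$. By Fubini's theorem and (\ref{transfer}), there is a deterministic $r>0$ such that $m(r,\ep)/m(r/2,\ep)$ converges almost surely. By self-similarity the same is true for $r=1$. Let $g=\lim_jg_j$.

\medskip

\noindent{\it Step 3: the limit formula.} For integers $0\le l\le n$,
$$\log_2\frac{m(2^{-l},2^{-nH})}{m(2^{-n},2^{-nH})}=\sum_{k=l}^{n-1}g_{n-k}\circ T^k.$$
By (Q3), $\sum_{k=0}^{n-1}|g_{n-k}-g|\circ T^k=o(n)$ almost surely. Let $\beta$ be the limit of the ergodic averages of $g$. The right hand side above is then $\beta(n-l)+o(n)$, uniformly in $l$.

Next, $m(2^{-n},2^{-nH})\le2^{1-n}$. For $0<\gamma<H$, Lemma \ref{holder} with $r=2^{-nH/\gamma}$ gives $m(2^{-n},2^{-nH})\ge2^{-nH/\gamma}$ for large $n$. Hence $m(2^{-n},2^{-nH})=2^{-n+o(n)}$, and
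\begin{equation}\label{unif}
-\log_2m(2^{-l},2^{-nH})=l+(1-\beta)(n-l)+o(n),\qquad\mbox{uniformly in }0\le l\le n.
\end{equation}
Taking $l=0$ shows that $\beta\le1$. Set $s=(1-\beta)/H$. The limit formula follows from (\ref{unif}) and the monotonicity of $m$ in both variables.

\medskip

\noindent{\it Step 4: $s>0$ on $\Lambda^c$.} Let $\eta\in(0,1)$. By Lemma \ref{nonaff}, almost surely on $\Lambda^c$, $X(t)\neq0$ for almost every $t$. We may thus choose $M>2$ such that
$$\P\left(\Lambda^c\cap\big\{\Leb\{t\in[-1,1]:2/M<|X(t)|\le M\}<1\big\}\right)\le\eta.$$
Given $\ep>0$, put $\rho=(M\ep)^{1/H}$. Call $u$ {\it good} if $\rho\le u\le1-\rho$ and
$$\Leb\{v:|v-u|\le\rho,\ 2\ep<|X(v)-X(u)|\le M^2\ep\}\ge\rho.$$
By (\ref{sssi}), the pairs $(\omega,u)\in\Lambda^c\times[0,1]$ for which $u$ is not good have measure at most $\eta+2\rho$.

Let $\mu=\mu_{[0,1]}$, let $\mu'$ be the image by $X$ of Lebesgue measure on the good points, and let $A=M^2+1$. Fix $x$. Consider the pairs $(u,v)$ where $u$ is good, $X(u)\in B(x,\ep)$, and $v$ belongs to the set displayed above. For such a pair, $v\in[0,1]$ and $\ep<|X(v)-x|\le A\ep$. Measuring the set of these pairs in two ways gives
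$$\rho\,\mu'(B(x,\ep))\le2\rho\,\big(\mu(B(x,A\ep))-\mu(B(x,\ep))\big).$$
By (Q1), $\mu'(B(x,\ep))\ge\eta\,\mu(B(x,\ep))$ outside a set of $\mu'$-measure at most $C\eta$. Consequently
\begin{equation}\label{growth}
\mu(B(X(u),A\ep))\ge(1+\eta/2)\,\mu(B(X(u),\ep))
\end{equation}
on $\Lambda^c\times[0,1]$, outside a set of measure at most $(C+1)\eta+2\rho$.

Let $P_n(\omega,u)$ be the proportion of the indices $k\in\{1,\dots,n\}$ for which (\ref{growth}) fails with $\ep=A^{-k}$. The integral of $P_n$ over $\Lambda^c\times[0,1]$ is at most $(C+1)\eta+o(1)$. On the other hand, suppose that $u\in(0,1)$, that $X_u$ satisfies (\ref{unif}), and that $s(X_u)=0$. Taking a fixed large $l$ in (\ref{unif}), we get $\mu(B(X(u),A^{-n}))=e^{-o(n)}$. Then (\ref{growth}) can hold for only $o(n)$ indices, so that $P_n\to1$. Fatou's lemma and (\ref{transfer}) give
$$\P(\Lambda^c\cap\{s=0\})\le(C+1)\eta.$$
Since $C$ is absolute and $\eta$ is arbitrary, this probability is $0$. Finally, (\ref{locdim}) is the case $\kappa=1$, combined with (\ref{transfer}). \fin

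\pf{Proof of Theorem \ref{occ}}
We treat the two ranges of $H$ in turn.

\begin{itemize}
\item The case $H>1$.
\end{itemize}
Fix $\gamma\in(1,H)$. Let $E_j$ be the set of $u\in[1/j,j]$ such that $|X(u)|\ge1/j$ and $m_u(r,r^\gamma)>3r/2$ for all $r\le1/j$. By Lemmas \ref{holder} and \ref{nonaff} and by (\ref{transfer}), almost surely on $\Lambda^c$, these sets cover almost all of $(0,\infty)$.

Let $u,v\in E_j$ with $0<r=|u-v|\le1/j$. The set of $t\in[u-r,u+r]$ where $|X(t)-X(u)|\le r^\gamma$, and the corresponding set for $v$, lie in a common interval of length $3r$. Their measures add up to more than $3r$, so they meet. Hence $|X(u)-X(v)|\le2r^\gamma$, and
$$\left|\frac{X(u)}{u^H}-\frac{X(v)}{v^H}\right|\ge\frac1j\,|u^{-H}-v^{-H}|-2j^Hr^\gamma\ge c_j|u-v|$$
for some $c_j>0$, as soon as $r$ is small enough in terms of $j$. Thus $E_j$ is a finite union of sets on which $X(t)/t^H$ has a Lipschitz inverse. Lipschitz maps send null sets to null sets, and the conclusion follows.

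\begin{itemize}
\item The case $H<1$.
\end{itemize}
Fix a path satisfying (\ref{locdim}). Let $I'$ and $I$ be compact intervals with rational endpoints and $\max I'<\min I$. By (\ref{locdim}) and inner regularity, the graph over $I$ is, up to a $\nu$-null set, a countable union of compact sets $K$ with the following property. There are $r_*>0$ and $1<a<b$, with $2(b-1)<3(a-1)$, such that
$$r^b\le\nu(B(z,r))\le r^a\qquad\mbox{for all }z\in K\mbox{ and }r\le r_*.$$
The measure $\sigma=\nu_K$ then gives mass at most $Cr^a$ to every ball of radius $r$, and $K$ meets at most $Cr_n^{-b}$ squares of ${\cal D}_n$. Decompose the graph over $I'$ in the same way. Let $K'$ be one of its pieces, and $\sigma'=\nu_{K'}$.

For $z\in Q\in{\cal D}_n$ with $\sigma(Q)>0$, put
$$e_n(z,c)=\frac{\big(r_nJ_n(\pi_{c*}\sigma_Q)\big)^{1/2}}{\sigma(Q)}.$$
Proposition \ref{aver} gives $\int_{-R}^RJ_n(\pi_{c*}\sigma_Q)dc\le C\delta_n^{a-1}\sigma(Q)$. Applying the Cauchy--Schwarz inequality in $c$, and then in $Q$, we obtain
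$$\int\!\!\int_{-R}^Re_n(z,c)\,dc\,d\sigma(z)\le C\sum_Q\big(r_n\delta_n^{a-1}\sigma(Q)\big)^{1/2}\le C\big(r_n^{1-b}\delta_n^{a-1}\big)^{1/2}.$$
Since $r_n^{1-b}\delta_n^{a-1}=2^{n(2(b-1)-3(a-1))}$, this is summable in $n$. So $\sum_ne_n(z,Hc)$ is finite for $\sigma\otimes\Leb$-almost every $(z,c)$. By Proposition \ref{slopes}, for $\sigma'$-almost every $z'$,
\begin{equation}\label{sumen}
\sum_ne_n\big(z,H\,\slo(z-z')\big)<\infty\qquad\mbox{for }\sigma\mbox{-almost every }z.
\end{equation}

Fix such a point $z'=(t',x')$, and let $\Phi(t,x)=(x-x')/(t-t')^H$. This function is smooth on a neighbourhood of the convex hull of $K$. Its differential at $z$ is $(t-t')^{-H}\pi_c$, with $c=H\,\slo(z-z')$. By Taylor's formula at $z\in K$, Proposition \ref{freeze} applies to $\tau=\sigma_{Q_n(z)}$ and $\ell=\pi_c$, with $C_0$ independent of $z$ and $n$. In the notation of Proposition \ref{crit},
$$G_n(z)\le C2^{-n}+Ce_n\big(z,H\,\slo(z-z')\big).$$
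By (\ref{sumen}) and Proposition \ref{crit}, $\Phi_*\sigma$ is absolutely continuous.

There are countably many choices of $I,I',K,K'$. Hence, for almost every $u$, the image of Lebesgue measure on $(0,\infty)$ by $t\mapsto X_u(t)/t^H$ vanishes on null sets. This is a Borel property of $X_u\in L^0$, because a finite measure $\mu$ is absolutely continuous if and only if $(\phi_n*\mu)$ is a Cauchy sequence in $L^1$. We conclude by (\ref{transfer}). \fin

\pf{Proof of Theorem \ref{main} when $H\ne1$}
By self-similarity and Theorem \ref{occ},
$$\P(\{X(1)\in S\}\cap\Lambda^c)=\E\left[{\bf 1}_{\Lambda^c}\,\Leb\{t\in[1,2]:X(t)/t^H\in S\}\right]=0.$$
On $\Lambda$ one has $X(1)=0$, by section \ref{lin}. \fin

\section{Proof of Theorem \ref{main} when $H=1$}\label{critical}

When $H=1$ the graph measure has dimension exactly $1$, and the estimate of $e_n$ above gives no decay. We shall move both endpoints of the increment. The gain will come from the fact that a non-linear graph contains few approximate parallelograms. For $y\in\R^4$, write $\langle y\rangle=y_1+y_2-y_3-y_4$. For ${\bf t}\in\R^4$, write $f({\bf t})=(f(t_1),\dots,f(t_4))$.

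\begin{lem}\label{energy}
Let $H=1$. Almost surely on $\Lambda^c$, almost all of $\R$ is covered by countably many Borel sets $E$ with the following property. There are $\eta>0$ and $C$ such that, for every interval $I$ of length $r\le1$,
$$\Leb\left\{{\bf t}\in(E\cap I)^4:|\langle{\bf t}\rangle|\le r^{3/2},\ |\langle X({\bf t})\rangle|\le r^{3/2}\right\}\le Cr^{9/2+\eta}.$$
\end{lem}

\pf{Proof}
Define $\theta$ by $3^4e^{50}\theta=1/80$. For an integer $N\ge2$, let ${\cal R}_N$ be the set of $f\in L^0$ such that
\begin{equation}\label{R1}
\Leb\{t:|t|\le1/N,\ |f(t)|\le N^{-1/2}\}\ge1/N
\end{equation}
and
\begin{equation}\label{R2}
N\int_{[-2,2]^4}\exp\left(-N^2\langle{\bf t}\rangle^2-N\langle f({\bf t})\rangle^2\right)d{\bf t}\le\theta.
\end{equation}

\noindent{\it Step 1: most scales are regular.} The probability that $X$ satisfies (\ref{R1}) is $\P(m(1,N^{1/2})\ge1)$, which tends to $1$ as $N\to\infty$. Putting $y=N\langle{\bf t}\rangle$, we bound the left hand side of (\ref{R2}) by
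$$\int_\R e^{-y^2}\int_{[-2,2]^3}e^{-N\left(f(t_1)+f(t_2)-f(t_3)-f(t_1+t_2-t_3-y/N)\right)^2}dt_1\,dt_2\,dt_3\,dy.$$
For $f=X$ this tends to $0$ almost surely on $\Lambda^c$, by Lemma \ref{nonaff}, continuity of translations in $L^0$, and dominated convergence. Thus $\P(\Lambda^c\cap\{X\notin{\cal R}_N\})\to0$.

Say that $k\ge0$ is {\it $N$-regular for $u$} if $N^kX_u(N^{-k}\cdot)\in{\cal R}_N$. By the ergodic theorem, the set of indices that are $N$-regular for $0$ almost surely has a density $d_N$. Since $\Lambda$ is invariant under dilations,
$$\E\left[(1-d_N){\bf 1}_{\Lambda^c}\right]=\P(\Lambda^c\cap\{X\notin{\cal R}_N\})\to0.$$
So, almost surely on $\Lambda^c$, $d_N>7/8$ for some $N$. Let $E=E(N,n_0)$ be the set of $u$ such that, for all $n\ge n_0$, at least $7n/8$ of the indices $2n,\dots,3n-1$ are $N$-regular for $u$. By (\ref{transfer}), almost surely on $\Lambda^c$, these countably many sets cover almost all of $\R$.

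\medskip

\noindent{\it Step 2: counting.} Fix such a set $E$ and $n\geq n_0$, and write $\rho_k=N^{-k}$. Let $I$ have length $r=\rho_{2n}$, so that $r^{3/2}=\rho_{3n}$. Let ${\cal W}$ be the set whose measure is to be bounded. For ${\bf t}\in{\cal W}$, at least $n/2$ indices in $\{2n,\dots,3n-1\}$ are regular for all four coordinates. For a subset $\Sigma$ of $\{2n,\dots,3n-1\}$ with at least $n/2$ elements, let ${\cal W}_\Sigma$ be the set of ${\bf t}\in{\cal W}$ such that every $k\in\Sigma$ is regular for all four coordinates. Then ${\cal W}$ is the union of at most $2^n$ sets ${\cal W}_\Sigma$.

Fix $\Sigma$. Call a half-open grid cube of $\R^4$ {\it active} if it meets ${\cal W}_\Sigma$. There are at most $16$ active cubes of side $\rho_{2n}$. Let $P$ be an active cube of side $\rho_k$, with $2n\le k<3n$. Its children are the grid cubes of side $\rho_{k+1}$ that it contains. Since $|\langle{\bf t}\rangle|\le\rho_{k+1}$ on ${\cal W}$, at most $5N^3$ of them are active. We claim that at most $N^3/80$ are active when $k\in\Sigma$.

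To see this, fix ${\bf u}\in P\cap{\cal W}_\Sigma$. Let $I_i=[u_i-2\rho_k,u_i+2\rho_k]$, let $\nu_i$ be the graph measure over $I_i$, and set
$$h({\bf t})=\exp\left(-\rho_{k+1}^{-2}\langle{\bf t}\rangle^2-N\rho_k^{-2}\langle X({\bf t})\rangle^2\right).$$
The Gaussian function appearing here is the characteristic function of a probability measure $\chi$ on $\R^2$. H\"older's inequality and (\ref{R2}) give
\begin{eqnarray}
\int_{I_1\times\dots\times I_4}h\,d{\bf t}&=&\int\hat\nu_1\hat\nu_2\overline{\hat\nu_3\hat\nu_4}\,d\chi\ \le\ \prod_{i=1}^4\left(\int|\hat\nu_i|^4d\chi\right)^{1/4}\nonumber\\
&=&\prod_{i=1}^4\left(\int_{I_i^4}h\,d{\bf t}\right)^{1/4}\le\ \frac{\theta\rho_k^4}{N}\ =\ \theta N^3\rho_{k+1}^4.\label{mixed}
\end{eqnarray}
In each active child of $P$, choose a point ${\bf t}\in{\cal W}_\Sigma$ and form the product of the four sets
$$\{v:|v-t_i|\le\rho_{k+1},\ |X(v)-X(t_i)|\le N^{-1/2}\rho_k\}.$$
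This product lies in $I_1\times\dots\times I_4$, and has measure at least $\rho_{k+1}^4$ by (\ref{R1}). Its points ${\bf v}$ satisfy $|\langle{\bf v}\rangle|\le5\rho_{k+1}$ and $|\langle X({\bf v})\rangle|\le5N^{-1/2}\rho_k$, so that $h({\bf v})\ge e^{-50}$. A point of $\R^4$ belongs to at most $3^4$ of these products. By (\ref{mixed}), the number of active children is at most $3^4e^{50}\theta N^3=N^3/80$, as claimed.

The number of active cubes of side $\rho_{3n}$ is therefore at most $16N^{3n}(5/80)^{n/2}=16N^{3n}4^{-n}$. Summing over $\Sigma$,
$$\Leb({\cal W})\le16\cdot2^{-n}N^{3n}\rho_{3n}^4=16\,r^{9/2+\eta},\qquad\mbox{where }N^{2\eta}=2.$$
Any interval of length $r\le\rho_{2n_0}$ lies in an interval of length $\rho_{2n}\le N^2r$, for some $n\ge n_0$. This gives the bound for such $r$. Larger $r$ are absorbed in the constant. \fin

\pf{Proof of Theorem \ref{main} when $H=1$}
Fix a path in $\Lambda^c$ for which Lemmas \ref{nonaff} and \ref{energy} hold, and such that $m_u(r,r)=r^{1+o(1)}$ for almost every $u$. The last property is almost sure, by Theorem \ref{dim} and (\ref{transfer}). Up to $\nu$-null sets, the graphs over $[2,3]$ and over $[0,1]$ are countable unions of compact sets of positive measure, each lying over one of the sets $E$ of Lemma \ref{energy}. Let $K$ and $K'$ be such sets, over $[2,3]$ and $[0,1]$ respectively. Put $\sigma=\nu_K$ and $\sigma'=\nu_{K'}$, and let $\eta\in(0,1)$ be an exponent valid for both. We shall prove that the image of $\sigma\otimes\sigma'$ by
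$$\Phi(z,z')=\slo(z-z')$$
is absolutely continuous. Choose $R$ such that $|\Phi|\le R-1$ on $K\times K'$.

\medskip

\noindent{\it Step 1: typical squares are not too light.} Let $\ep=\eta/32$. Let $K_j$ be the set of $z\in K$ such that $\nu(B(z,r))\ge r^{1+\ep}$ for all $r\le1/j$. These sets exhaust $\sigma$, and $K_j$ meets at most $C_jr_n^{-1-\ep}$ squares of ${\cal D}_n$. Among these squares, those with $\sigma(Q)<r_n^{1+2\ep}$ have total mass at most $C_jr_n^\ep$. The same applies to $\sigma'$. By the Borel--Cantelli lemma, for $\sigma\otimes\sigma'$-almost every $(z,z')$ and all large $n$,
\begin{equation}\label{heavy}
\sigma(Q_n(z))\,\sigma'(Q_n(z'))\ge r_n^{2+\eta/8}.
\end{equation}

\noindent{\it Step 2: typical slopes are good.} For $Q\in{\cal D}_n$, set
$$A_n(Q,c)=\int_\R W(\delta_nv)\,|\widehat{\pi_{c*}\sigma_Q}(v)|^4dv=J_n\big(\pi_{c*}(\sigma_Q*\sigma_Q)\big).$$
Proposition \ref{aver} and Lemma \ref{energy} give
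$$\int_{-R}^RA_n(Q,c)\,dc\le C\delta_n^{-1}r_n^{9/2+\eta}=Cr_n^{3+\eta}.$$
Call $c\in[1-R,R-1]$ {\it bad for $Q$} if $A_n(Q,\tilde c)>r_n^{3+\eta/2}$ for every $\tilde c$ with $|\tilde c-c|\le r_n$. By Markov's inequality, the $r_n$-neighbourhood of the set of bad slopes has measure at most $Cr_n^{\eta/2}$. So the bad slopes are covered by at most $Cr_n^{\eta/2-1}$ intervals of length $r_n$.

For fixed $z\in K$, the points $z'\in K'$ such that $\Phi(z,z')$ lies in one such interval are within distance $Cr_n$ of a line through $z$. The measures $\sigma$ and $\sigma'$ give mass at most $2r$ to balls of radius $r$, and zero mass to lines. After normalisation, (Q5) applies to them with any $\ep'\in(0,\eta/2)$, and provides a set $\Gamma$ such that
$$(\sigma\otimes\sigma')\{(z,z')\in\Gamma:\Phi(z,z')\mbox{ is bad for }Q_n(z)\}\le Cr_n^{\eta/2-\ep'}.$$
This is summable in $n$. Apply the Borel--Cantelli lemma, and let $\ep'\to0$. For almost every $(z,z')$, the slope $\Phi(z,z')$ is bad for $Q_n(z)$ for finitely many $n$ only. The same holds with the roles of $\sigma$ and $\sigma'$ exchanged. We write $A'_n$ for the quantity built from $\sigma'$.

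\medskip

\noindent{\it Step 3: freezing.} Take $(z,z')$ as in Steps 1 and 2, and $n$ large. Let $c=\Phi(z,z')$, $Q=Q_n(z)$ and $Q'=Q_n(z')$. There are $c_1,c_2$ within distance $r_n$ of $c$ such that $A_n(Q,c_1)$ and $A_n'(Q',c_2)$ are at most $r_n^{3+\eta/2}$.

The differential of $\Phi$ at $(z,z')$ is $(y,y')\mapsto(\pi_cy-\pi_cy')/(t-t')$, with $1\le t-t'\le3$. Replacing $c$ by $c_1$ or $c_2$ changes the first order Taylor polynomial by $O(r_n^2)$ on $Q\times Q'$. So Proposition \ref{freeze} applies in $\R^4$, with
$$\tau=\sigma_Q\otimes\sigma'_{Q'},\qquad\ell(y,y')=\pi_{c_1}y-\pi_{c_2}y',\qquad\lambda=1/(t-t').$$
The characteristic function of $\ell_*\tau$ factorises, and the Cauchy--Schwarz inequality gives
$$J_n(\ell_*\tau)\le\big(A_n(Q,c_1)\,A'_n(Q',c_2)\big)^{1/2}\le r_n^{3+\eta/2}.$$
With (\ref{heavy}), we get
$$G_n(z,z')\le C2^{-n}+C\,\frac{r_n^{2+\eta/4}}{r_n^{2+\eta/8}},$$
which is summable. By Proposition \ref{crit}, $\Phi_*(\sigma\otimes\sigma')$ is absolutely continuous.

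\medskip

There are countably many pairs $(K,K')$. For a null set $S$, we thus have, almost surely on $\Lambda^c$,
$$\Leb\left\{(u,v)\in[0,1]\times[2,3]:\frac{X(v)-X(u)}{v-u}\in S\right\}=0.$$
By (\ref{sssi}), the integral of the left hand side over $\Lambda^c$ equals $\P(\{X(1)\in S\}\cap\Lambda^c)$. This completes the proof. \fin

\section{Quoted results}\label{Quoted}

Here are the statements used above, in the form in which we need them.

\begin{itemize}
\item (Q1) {\it Maximal inequality} \cite[Chapter 2]{Mat}. There is an absolute constant $C$ such that, for all finite measures $\mu_1,\mu_2$ on $\R$ and all $y>0$,
$$\mu_1\left\{x:\sup_{\ep>0}\frac{\mu_2(B(x,\ep))}{\mu_1(B(x,\ep))}>y\right\}\le\frac{C\mu_2(\R)}{y}.$$

\item (Q2) {\it Differentiation theorem} \cite[Chapter 2]{Mat}. If $\mu$ is a finite measure on $\R$ and $h\in L^1(\mu)$, then for $\mu$-almost every $x$ the $\mu$-average of $h$ over $B(x,\ep)$ tends to $h(x)$ as $\ep\to0$.

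\item (Q3) {\it Maker's ergodic theorem} \cite{Mak}. Let $T$ preserve a probability measure. If $h_j\to0$ almost surely and $\sup_j|h_j|$ is integrable, then $\frac1n\sum_{k=0}^{n-1}h_{n-k}\circ T^k\to0$ almost surely.

\item (Q4) {\it Projection theorem} \cite[Chapter 9]{Mat}. Let $\sigma$ be a finite compactly supported measure on $\R^2$, with $\sigma(B(z,r))\le Cr^a$ for all $z,r$ and some $a>1$. For almost every $c$, the measure $\pi_{c*}\sigma$ has a density $p_c$, and $\int_{-R}^R\|p_c\|_2^2\,dc<\infty$ for all $R$.

\item (Q5) {\it Thin tubes theorem} \cite[Section 2]{OSW}. Let $\sigma,\sigma'$ be probability measures on $\R^2$ with disjoint compact supports. Suppose that both give mass at most $Cr$ to every ball of radius $r$, and zero mass to every line. Then, for every $\ep\in(0,1)$, there are a constant $C'$ and a Borel set $\Gamma$ with $(\sigma\otimes\sigma')(\Gamma)\ge1-\ep$, such that
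$$\sigma'\{z':(z,z')\in\Gamma,\ {\rm dist}(z',L)\le r\}\le C'r^{1-\ep}$$
for every $z$, every line $L$ through $z$, and every $r>0$. The hypothesis on lines is used there in the form that all tubes of some fixed width have small mass. This follows from ours by compactness.
\end{itemize}

\end{document}
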